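\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\Diamond$\medskip}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\same}{\mathrm{same}}
\newcommand{\opp}{\mathrm{opp}}

\title{A Proof of the Intricacy Conjecture for Large Latin Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Daykin and H\"aggkvist from 1981 asks for the least $k$ such that the entries of every partial Latin square can be divided into $k$ classes, each of which can be completed to a Latin square. This number, the \emph{intricacy}, was known to lie between $2$ and $4$ and was conjectured to be $2$. We prove the conjecture for all sufficiently large orders.

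The proof has three parts. \textbf{Part I establishes a sharp fractional theorem}: every balanced weighting of the edges of $K_{n,n,n}$ with weights in $[\frac12,1]$ has a fractional triangle decomposition. Its proof adapts the method of discharging in the dual of Delcourt and Postle. \textbf{Part II gives a stability version}, and \textbf{Part III deduces the conjecture for large orders}. As a further application, we show that the intricacy of completing partial Steiner triple systems is exactly $3$ for all large admissible orders.
\end{abstract}

\tableofcontents

\part*{Prelude}

\section{Introduction}

\subsection{The Intricacy Conjecture}

A \emph{partial Latin square} of order $n$ is an $n\times n$ array in which some cells contain one of $n$ symbols and no symbol is repeated in a row or column. It is \emph{completable} if the empty cells can be filled so as to give a Latin square. For every $n\ge2$ there are partial Latin squares that are not completable, and in 1981 Daykin and H\"aggkvist~\cite{DH81} proposed a way to measure the failure. The \emph{intricacy} $\kappa(n)$ is the least $k$ such that every partial Latin square of order $n$ can be partitioned into $k$ completable partial Latin squares. Equivalently, there should be $k$ Latin squares of order $n$ such that each given entry appears in at least one of them.

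Opencomb~\cite{O84} developed this notion for many construction problems. For Latin squares it has been known since that early work that $2\le\kappa(n)\le4$. For even $n$ the upper bound is quickly explained: each quadrant of the array can be filled in greedily and then completed by Ryser's theorem~\cite{R51}. To our knowledge the bound $4$ has not been improved, although the lower bound was expected to be the truth.

\begin{conj}[Intricacy Conjecture, see~\cite{DH81,O84}]\label{conj:main}
Every partial Latin square can be partitioned into two completable partial Latin squares.
\end{conj}

Much more attention has gone to a different conjecture of Daykin and H\"aggkvist~\cite{DH84}. It asserts that a partial Latin square is completable if every row, column and symbol is used at most $n/4$ times. For large $n$, Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT17} reduced that problem to a fractional one. Bounds on the fractional problem were given by Bowditch and Dukes~\cite{BD19}, and in 2026 by Yu and Feng~\cite{YF26}, by He and Cheng~\cite{HC26}, and by Allsop, Bowtell, Lesgourgues and Petrova~\cite{ABLP26}. Results of this kind cannot be applied directly to beat the bound $4$, since a nearly full row cannot be divided into three parts of size at most $n/4$.

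We work with graphs. Let $K=K_{n,n,n}$ have \emph{classes} $R$, $C$ and $S$, standing for rows, columns and symbols. A partial Latin square $P$ is a set of edge-disjoint triangles of $K$, called its \emph{entries}. The \emph{leave} of $P$ is the graph formed by the uncovered edges. Thus $P$ is completable exactly when its leave has a triangle decomposition. The following example shows that Conjecture~\ref{conj:main} has no room to spare.

\begin{example}\label{ex:tight}
Let $n$ be even, and divide the vertices of $K$ into two sides, each containing half of every class. Let $P$ consist of a Latin square of order $n/2$ on each side. There are $3n^2/2$ edges inside the sides, and every triangle contains one or three of them. So every Latin square of order $n$ has exactly $n^2/4$ entries inside the sides. As $P$ has $n^2/2$ entries, a partition as in Conjecture~\ref{conj:main} must divide them exactly in half.
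\end{example}

\subsection{Main Results}

Suppose that $P$ has leave $G$, and let $P_1$ be a random half of $P$. An edge $e$ lies in the leave of $P_1$ with probability $(1+\one_G(e))/2$. This suggests a fractional relaxation of Conjecture~\ref{conj:main}.

A function $g:E(K)\to\mathbb R$ is \emph{balanced} if every vertex sends the same total weight to each of the two other classes. A subgraph is balanced if its indicator function is. In particular, every leave is balanced. Let $\mc T$ be the set of triangles of $K$. The \emph{load} of a function $\psi:\mc T\to\mathbb R$ on an edge $e$ is
\[
\partial\psi(e):=\frac1n\sum_{T\in\mc T:\ e\subseteq T}\psi(T).
\]
Note that $\partial\psi$ is always balanced. Part I resolves the relaxation, using bounded weights.

\begin{thm}\label{thm:frac}
For every $n$ and every balanced $g:E(K)\to[0,1]$, there is $\psi:\mc T\to[0,13]$ with $\partial\psi=1+g$.
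\end{thm}

Hence every balanced weighting with values in $[\frac12,1]$ has a fractional triangle decomposition. The constant $\frac12$ is best possible: in Example~\ref{ex:tight}, give weight $1$ to the edges between the sides and a constant weight below $\frac12$ to the others.

In Part II we prove a stability version, Theorem~\ref{thm:stability}. For the leave of a maximal partial Latin square, it says that $\psi$ can also be bounded away from zero, unless the square resembles Example~\ref{ex:tight}. In Part III we combine this with a decomposition theorem of Keevash to obtain our main result.

\begin{thm}\label{thm:main}
The Intricacy Conjecture holds for all sufficiently large orders. That is, $\kappa(n)=2$ for all sufficiently large $n$.
\end{thm}

We do not compute how large $n$ must be, and our proof says nothing about the finitely many remaining orders.

\subsection{Outline of Paper}

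Section~\ref{s:ideas} describes the proof and its relation to earlier work. Section~\ref{s:sts} gives the application to Steiner triple systems. Parts I, II and III prove Theorems~\ref{thm:frac}, \ref{thm:stability} and~\ref{thm:main}, respectively. Throughout, $t_+:=\max\{t,0\}$ and $t_-:=\max\{-t,0\}$.

\section{The Key Proof Ideas and their Origins}\label{s:ideas}

\subsection{Part I: Discharging in the Dual}

In their proof of Nash-Williams' Conjecture, Delcourt and Postle~\cite{DP26} introduced \emph{discharging in the dual}. If a fractional decomposition fails to exist, then Farkas' Lemma supplies a weighting of the edges that certifies the failure. They treat these weights as charges and move them through triangles until none is negative, which contradicts the certificate. We follow this plan, and we borrow their terms \emph{acute} and \emph{obtuse}.

Our setting needs a new first step. In a tripartite graph, a potential difference can be added to the certificate without changing its value on any triangle. Large negative weights may therefore be meaningless. We choose the potential by solving a minimum-cost circulation problem. The negative edges then form a balanced graph $G$, up to edges of weight zero, and each vertex $v$ has a single normalized degree $d(v)$ in $G$.

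It remains to weight the triangles so that the load is at least $2$ on $G$ and at most $1$ elsewhere. A first attempt is to give weight $1/\min\{d(u),d(v)\}$ to each triangle whose only edge outside $G$ is $uv$. An edge $uv$ of $G$ then collects about $d(u)/d(v)+d(v)/d(u)\ge2$. These weights are unbounded, so we replace $1/d$ by its tangent $4(1-d)$ at $d=\frac12$, much as $1/(1+x)$ is linearized in~\cite{DP26}. Acute triangles make up for the loss.

The closest earlier result that we know is due to Cheng, Liu, Wang and Yan~\cite{CLWY26}. They find near-perfect triangle packings in the union of a $dn$-regular graph and $G(n,p)$ when $p>2d/(1+2d)$. Our graphs are tripartite, their degrees are arbitrary, and we need exact decompositions at the critical density.

\subsection{Part II: Stability from Maximality}

Our discharging rule has a surplus on every edge of $G$ once the density of $G$ is below $\frac12$. We may assume that $P$ is maximal, so that its leave is triangle-free. Hor\'ak and Rosa~\cite{HR93} showed that a maximal partial Latin square has at least $n^2/2$ entries, which says that its leave has density at most $\frac12$. A short stability version of that fact handles the densities near $\frac12$.

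\subsection{Part III: The Extremal Case}

Away from Example~\ref{ex:tight}, a random partition works. Near it, we follow the general shape of the extremal analysis in~\cite{DP26}. We cover the exceptional vertices, correct the number of triangles inside the sides, and decompose the rest using only triangles that meet both sides. The point specific to our problem is that each exceptional vertex creates enough slack, in both halves of $P$, to pay for covering it.

\section{A Further Application: Steiner Triple Systems}\label{s:sts}

A \emph{partial Steiner triple system} of order $n$ is a set of edge-disjoint triangles in $K_n$. For $n\equiv1,3\pmod6$, let $\kappa_{\rm STS}(n)$ be the least $k$ such that every partial Steiner triple system of order $n$ can be partitioned into $k$ parts, each contained in a Steiner triple system on the same points. Here the analogue of Example~\ref{ex:tight} falls just on the other side of the line.

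\begin{thm}\label{thm:sts}
For all sufficiently large $n\equiv1,3\pmod6$, we have $\kappa_{\rm STS}(n)=3$.
\end{thm}

The upper bound is derived from Theorem~\ref{thm:frac} in Section~\ref{ss:stsupper}.

\begin{proof}[Proof of the lower bound]
Divide the points into sides of sizes $a=(n-1)/2$ and $b=(n+1)/2$, and let $I=\binom a2+\binom b2$. A maximum triangle packing of $K_v$ misses at most $v/2+1$ edges if $v$ is even, and at most $4$ edges if $v$ is odd~\cite{S68}. Taking such a packing on each side gives a partial system with $k\ge(I-n/4-6)/3$ triples.

In any Steiner triple system on these points, exactly $ab/2$ triples meet both sides. So exactly $N=(I-ab/2)/3$ triples lie inside a side. Since $ab-I=(n-1)/2$, we have $3(k-2N)\ge(n-1)/2-n/4-6$, which is positive for $n\ge27$. Hence two systems cannot contain all $k$ triples.
\end{proof}

\part{Proof of the Fractional Theorem}

\section{Proof Modulo the Key Lemma}\label{s:frac}

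\subsection{Normalizing the Dual}

For $\phi:E(K)\to\mathbb R$ and a subgraph $H$, write $\phi(H):=\sum_{e\in E(H)}\phi(e)$. We use Farkas' Lemma in a form that incorporates the upper bound on $\psi$.

\begin{lem}\label{lem:farkas}
If no $\psi:\mc T\to[0,13]$ satisfies $\partial\psi=1+g$, then there is $\phi:E(K)\to\mathbb R$ with
\begin{equation}\label{eq:farkas}
\sum_{e\in E(K)}(1+g(e))\phi(e)+\frac{13}{n}\sum_{T\in\mc T}\phi(T)_-<0.
\end{equation}
\end{lem}
\begin{proof}
The functions $\partial\psi$ with $0\le\psi\le13$ form a polytope. A point outside it is strictly separated from it by a linear functional $\phi$. The minimum of $\sum_e\phi(e)\partial\psi(e)=\frac1n\sum_T\psi(T)\phi(T)$ over the polytope is $-\frac{13}n\sum_T\phi(T)_-$.
\end{proof}

\begin{proposition}\label{prop:potential}
For every $\phi:E(K)\to\mathbb R$, there are $\phi':E(K)\to\mathbb R$ and a balanced subgraph $G$ of $K$ such that
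\begin{itemize}
\item[(i)] $\sum_e f(e)\phi'(e)=\sum_e f(e)\phi(e)$ for every balanced function $f$, and
\item[(ii)] $\phi'\le0$ on $E(G)$ and $\phi'\ge0$ on $E(K)\setminus E(G)$.
\end{itemize}
\end{proposition}
\begin{proof}
Orient $K$ from $R$ to $C$, from $C$ to $S$, and from $S$ to $R$. A function is balanced exactly when it is a circulation in this orientation. Let $G$ be a balanced subgraph minimizing $\phi(G)$.

Reverse the arcs of $G$ and give them length $-\phi$. Give the other arcs length $\phi$. There is no directed cycle of negative length, since its symmetric difference with $G$ would be a better choice than $G$. Hence there is $p:V(K)\to\mathbb R$ such that every arc from $u$ to $v$ in this digraph has length at least $p(v)-p(u)$.

For each arc from $u$ to $v$ in the original orientation, set $\phi'(uv):=\phi(uv)+p(u)-p(v)$. Then (ii) holds by the choice of $p$, and (i) holds because $f$ is a circulation.
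\end{proof}

\subsection{The Discharging Rule}

The \emph{density} of a subgraph $G$ of $K$ is $e(G)/(3n^2)$. The amounts of charge to be moved come from the following lemma, which is proved in Section~\ref{s:key}.

\begin{lem}[Key Lemma]\label{lem:key}
Let $G$ be a balanced subgraph of $K$ of density $m$, and let $\sigma:=(\frac12-m)_+$. There is $\psi_G:\mc T\to[0,13]$ such that
\begin{itemize}
\item[(i)] $\partial\psi_G(e)\le1$ for every $e\notin E(G)$, and
\item[(ii)] $\partial\psi_G(e)\ge2+\sigma^2/16$ for every $e\in E(G)$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Suppose not, and let $\phi$ satisfy~\eqref{eq:farkas}. The function $1+g$ is balanced, and so is every triangle. Replacing $\phi$ by the function $\phi'$ of Proposition~\ref{prop:potential} therefore does not change the left side of~\eqref{eq:farkas}. So we may assume that $\phi\le0$ on a balanced graph $G$ and $\phi\ge0$ elsewhere.

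Give charge $2\phi(e)$ to each edge $e$ of $G$, charge $\phi(e)$ to each other edge $e$, and charge $\frac{13}n\phi(T)_-$ to each triangle $T$. Since $0\le g\le1$, each edge has charge at most $(1+g(e))\phi(e)$. So the total charge is negative.

\medskip\noindent\textbf{Discharging Rule:} Each edge $e$ sends charge $\frac1n\psi_G(T)\phi(e)$ to each triangle $T$ containing it. (A negative edge thus draws charge from its triangles.)\medskip

An edge $e$ of $G$ ends with charge $(2-\partial\psi_G(e))\phi(e)$, a product of two nonpositive numbers. Any other edge $e$ ends with charge $(1-\partial\psi_G(e))\phi(e)$, a product of two nonnegative numbers. A triangle $T$ ends with charge $\frac1n\big(\psi_G(T)\phi(T)+13\phi(T)_-\big)$, which is nonnegative because $0\le\psi_G(T)\le13$. The rule preserves the total charge, so this is a contradiction.
\end{proof}

\section{Proof of the Key Lemma}\label{s:key}

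Each vertex $v$ has the same number of $G$-neighbors in both of the other classes. Write this number as $d(v)n$, and let $s(v):=\frac12-d(v)\in[-\frac12,\frac12]$. Since $G$ is balanced, it has $mn^2$ edges between any two classes. So $s$ has average $\frac12-m$ on each class.

For $t\in[-\frac12,\frac12]$, let $F(t):=2+4t+4t_+^2$. Then $0\le F\le5$, and $F(t')\ge F(t)+4(t'-t)$ whenever $t'\ge t$. Define
\[
\psi_G(T):=\begin{cases}
0&\text{if $T$ has no edge in $G$,}\\
8\,\big(\min\{s(u),s(v)\}\big)_+&\text{if $uv$ is the only edge of $T$ in $G$ ($T$ is \emph{acute}),}\\
F\big(\max\{s(u),s(v)\}\big)&\text{if $uv$ is the only edge of $T$ not in $G$ ($T$ is \emph{obtuse}),}\\
13&\text{if all edges of $T$ are in $G$.}
\end{cases}
\]
Fix an edge $uv$ of $K$, labeled so that $a:=s(u)\ge b:=s(v)$. Let $Z$ be the third class. Let $N_u$ and $N_v$ be the $G$-neighborhoods of $u$ and $v$ in $Z$, and write $|N_u\cap N_v|=qn$. Then $0\le q\le d(u)\le d(v)$, and exactly $(a+b+q)n$ vertices of $Z$ lie outside $N_u\cup N_v$.

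\subsection{Proof of Lemma~\ref{lem:key}(i)}

Suppose that $uv\notin E(G)$. Counting the obtuse and acute triangles on $uv$ gives
\[
\partial\psi_G(uv)\le qF(a)+8\big(d(u)-q\big)a_++8\big(d(v)-q\big)b_+.
\]
The right side is affine in $q$, so it suffices to check $q=0$ and $q=d(u)$. At $q=0$ it equals $8(\frac12-a)a_++8(\frac12-b)b_+\le\frac12+\frac12$. At $q=d(u)=\frac12-a$ it equals
\[
1-4a^2+4\big(\tfrac12-a\big)a_+^2+8(a-b)b_+\le1-4a^2+2a_+^2+2a_+^2\le1.
\]
This proves (i).

\subsection{Proof of Lemma~\ref{lem:key}(ii)}

Suppose that $uv\in E(G)$. For $z\in Z$, put $r(z):=(s(z)-a)_+$. The weight of the triangle $uvz$ is
\begin{itemize}
\item $F(\max\{a,s(z)\})\ge F(a)+4r(z)$ if $z\in N_v\setminus N_u$;
\item $F(\max\{b,s(z)\})\ge F(b)+4r(z)$ if $z\in N_u\setminus N_v$;
\item $13\ge F(\max\{a,s(z)\})+F(b)+3\ge F(a)+F(b)+4r(z)+3$ if $z\in N_u\cap N_v$;
\item $8b_+$ otherwise.
\end{itemize}
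Let $\Gamma:=\frac1n\sum_{z\in N_u\cup N_v}r(z)$. Summing over $z$, we obtain
\begin{align*}
\partial\psi_G(uv)&\ge\big(\tfrac12-b\big)F(a)+\big(\tfrac12-a\big)F(b)+8b_+(a+b)+3q+4\Gamma\\
&\ge2+Q+q+4\Gamma,
\end{align*}
where
\[
Q:=-8ab+(2-4b)a_+^2+8b_+(a+b)+2q.
\]

\begin{claim}
$Q\ge a_+^2$.
\end{claim}
\begin{proofclaim}
If $b\ge0$, then $Q\ge2a^2-4a^2b+8b^2\ge2a^2-2ab+8b^2\ge a^2$, using $a\le\frac12$. If $a\ge0>b$, then $Q\ge2a^2$. If $a<0$, then $q\ge|a|+|b|$ because $a+b+q\ge0$. In that case $8ab\le2|a|+2|b|\le2q$, so $Q\ge0$.
\end{proofclaim}

Thus $\partial\psi_G(uv)\ge2+a_+^2+q+4\Gamma$, which finishes the proof if $\sigma=0$. Suppose that $\sigma>0$, so that $s$ has average $\sigma$ on $Z$. We have $r(z)\ge s(z)-a_+$ and $s(z)\le\frac12$ for all $z$. Hence
\[
\Gamma\ge\sigma-\tfrac12(a+b+q)-a_+\ge\sigma-2a_+-\tfrac q2.
\]
So at least one of $a_+\ge\sigma/4$, $q\ge\sigma/2$ and $\Gamma\ge\sigma/4$ holds. Each of these gives $\partial\psi_G(uv)\ge2+\sigma^2/16$. This proves (ii), and completes the proofs of Lemma~\ref{lem:key} and Theorem~\ref{thm:frac}.\qed

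\part{Fractional Stability}

\section{Statement and Overview}

\begin{definition}
A \emph{bisection} of $K$ is a partition of $V(K)$ into \emph{sides} $0$ and $1$, not necessarily of equal size. It divides each class $X$ into \emph{parts} $X^0$ and $X^1$. An edge or triangle is \emph{inner} if it lies within one side, and \emph{cross} otherwise.

Given a partial Latin square $P$, let $U$ be the number of inner edges that do not lie in inner entries of $P$. For a vertex $v$, let $\same(v)$ be the number of inner entries containing $v$. Let $\opp(v)$ be the number of entries containing $v$ whose other two vertices are both on the side opposite to $v$.
\end{definition}

A cross triangle has exactly one inner edge, so $P$ has at most $U$ cross entries.

\begin{definition}
A partial Latin square $P$ of order $n$ is \emph{$\delta$-extremal} if there is a bisection such that
\begin{itemize}
\item[(E1)] each of the six parts has size $n/2\pm\delta n$,
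\item[(E2)] $U\le\delta n^2$, and
\item[(E3)] $\opp(v)\le\same(v)+\delta n$ for every vertex $v$.
\end{itemize}
We say that $P$ is \emph{$\omega$-seeded} if there is $\psi:\mc T\to[\omega,13]$ with $\partial\psi=1+\one_G$, where $G$ is the leave of $P$.
\end{definition}

\begin{thm}\label{thm:stability}
For every $\delta>0$ there is $\omega>0$ such that every maximal partial Latin square of sufficiently large order is $\omega$-seeded or $\delta$-extremal.
\end{thm}

The theorem follows at once from the two lemmas of the next section, with $\omega=\sigma^2/832$.

\section{Proof of Fractional Stability}

\subsection{Leaves of Small Density}

\begin{lem}\label{lem:seed}
Let $\sigma>0$. If the leave $G$ of $P$ has density at most $\frac12-\sigma$, then $P$ is $\sigma^2/832$-seeded.
\end{lem}
\begin{proof}
Let $\eta:=\sigma^2/16$ and $\psi_0:=(1-\frac\eta4)\psi_G+\frac\eta4$. Then $\frac\eta4\le\psi_0\le13$. By Lemma~\ref{lem:key}, we have $\partial\psi_0\le1$ off $G$, and $\partial\psi_0\ge(1-\frac\eta4)(2+\eta)\ge2$ on $G$. Define $g$ by
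\[
1+\one_G=\tfrac1{13}\,\partial\psi_0+\tfrac{12}{13}\,(1+g).
\]
Then $g$ is balanced. Off $G$ we have $0\le\partial\psi_0\le1$, so $1\le1+g\le\frac{13}{12}$. On $G$ we have $2\le\partial\psi_0\le13$, so $\frac{13}{12}\le1+g\le2$. Theorem~\ref{thm:frac} therefore gives $\psi_1:\mc T\to[0,13]$ with $\partial\psi_1=1+g$. The function $\frac1{13}\psi_0+\frac{12}{13}\psi_1$ has load $1+\one_G$ and takes values in $[\eta/52,13]$.
\end{proof}

\subsection{Leaves of Density Close to One Half}

\begin{lem}\label{lem:structure}
For every $\delta>0$ there is $\sigma>0$ such that the following holds for large $n$. If $P$ is a maximal partial Latin square of order $n$ whose leave $G$ has density $m\ge\frac12-\sigma$, then $P$ is $\delta$-extremal.
\end{lem}
\begin{proof}
In this proof, $o(\cdot)$ refers to the limit $\sigma\to0$, $n\to\infty$. Define $d(v)$ as in Section~\ref{s:key}. Since $P$ is maximal, $G$ is triangle-free, and so $d(u)+d(v)\le1$ for every edge $uv$ of $G$. Summing over the edges gives $2\sum_vd(v)^2\le\sum_vd(v)$. Hence
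\[
\frac1{3n}\sum_v\Big(d(v)-\frac12\Big)^2\le\frac14-\frac m2\le\frac\sigma2.
\]
Thus $m\le\frac12$, and all but $o(n)$ vertices satisfy $d(v)=\frac12+o(1)$. Call these vertices \emph{typical}.

Choose a typical vertex of $R$. Let $C^1$ and $S^1$ be its neighborhoods in $C$ and $S$, and let $C^0$ and $S^0$ be their complements. All four sets have size $n/2+o(n)$, and $G$ has no edge between $C^1$ and $S^1$. So a typical vertex of $C^1$ is adjacent to all but $o(n)$ vertices of $S^0$, and likewise for $S^1$ and $C^0$. There are at most $n^2/2$ edges of $G$ between $C$ and $S$. Therefore, between these two classes, $G$ differs from the set of cross edges in $o(n^2)$ edges.

Let $r\in R$ be typical, with $p_jn$ neighbors in $C^j$ and $q_jn$ neighbors in $S^j$. Its neighborhood spans no edge of $G$, so $p_0q_1+p_1q_0=o(1)$. Choose $j$ with $p_j\ge\frac15$. Then $q_{1-j}=o(1)$, so $q_j\ge\frac15$, and so $p_{1-j}=o(1)$. Put $r$ in $R^{1-j}$. Place the other vertices of $R$ arbitrarily.

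Now $G$ differs from the set of all cross edges in $o(n^2)$ edges. Counting the edges of $G$ between $C^1$ and $R$ shows that $|R^0|=n/2+o(n)$. Each cross entry uses two cross edges that are not in $G$, so there are $o(n^2)$ cross entries. An inner edge counted by $U$ lies in $G$ or in a cross entry, so $U=o(n^2)$.

It follows that all but $o(n)$ vertices satisfy $\same(v)\ge n/3\ge\opp(v)$. Move every vertex with $\opp(v)>\same(v)$ to the other side, simultaneously. Only $o(n)$ vertices move, and any two vertices lie in at most one common entry. So every vertex now satisfies $\opp(v)\le\same(v)+o(n)$. The part sizes change by $o(n)$, and $U$ changes by $o(n^2)$.
\end{proof}

\part{Proof of the Intricacy Conjecture for Large Orders}

\section{Proof Overview}

We divide the proof according to the two outcomes of Theorem~\ref{thm:stability}.

\begin{thm}\label{thm:nonextremal}
For every $\omega>0$, every $\omega$-seeded partial Latin square of sufficiently large order can be partitioned into two completable partial Latin squares.
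\end{thm}

\begin{thm}\label{thm:extremal}
There is $\delta>0$ such that every $\delta$-extremal partial Latin square of sufficiently large order can be partitioned into two completable partial Latin squares.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A subset of a completable partial Latin square is completable, so it suffices to consider maximal $P$. Take $\delta$ from Theorem~\ref{thm:extremal}, and take $\omega$ from Theorem~\ref{thm:stability}. For large $n$, one of Theorems~\ref{thm:nonextremal} and~\ref{thm:extremal} applies to $P$.
\end{proof}

\subsection{A Decomposition Theorem}

We need the following special cases of the theorems of Keevash on regular and extendable hypergraphs. Case (a) comes from~\cite[Section~7]{K18}, and case (b) from~\cite[Theorem~1.10]{K14}. They also follow from the decomposition theorem stated in~\cite[Section~13.2]{DP26}, with octahedra providing the hinges.

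\begin{thm}[Keevash]\label{thm:keevash}
There is an integer $h\ge2$ such that for every $\omega>0$ there is $c>0$ for which the following holds for all large $n$. Let $H$ be a graph of one of the following two kinds.
\begin{itemize}
\item[(a)] $H$ is tripartite, with parts of sizes between $n/3$ and $n$. Every vertex has equally many neighbors in the two other parts. For each part $W$, any set of at most $h$ vertices outside $W$ has at least $\omega n$ common neighbors in $W$.
\item[(b)] $H$ has $n$ vertices, all degrees are even, and $3$ divides $e(H)$. Any set of at most $h$ vertices has at least $\omega n$ common neighbors.
\end{itemize}
Suppose that the triangles of $H$ can be given weights in $[\omega/n,\,1/(\omega n)]$ so that the total weight on each edge is $1\pm c$. Then $H$ has a triangle decomposition.
\end{thm}

We fix this $h$ from now on.

\section{The Non-Extremal Case}

\subsection{Proof of Theorem~\ref{thm:nonextremal}}

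Let $P$ have leave $G$, and let $\psi:\mc T\to[\omega,13]$ satisfy $\partial\psi=1+\one_G$. Assign each entry of $P$ to $P_1$ or $P_2$, independently and uniformly at random. By symmetry, it suffices to show that the leave $H$ of $P_1$ has a triangle decomposition with probability $1-o(1)$.

An edge $e$ lies in $H$ with probability $p(e):=(1+\one_G(e))/2\ge\frac12$. These events are independent for edges that lie in no common entry. Define
\[
y(T):=\frac{\psi(T)}{2n\prod_{f\in E(T)}p(f)}\in\Big[\frac{\omega}{2n},\frac{52}{n}\Big].
\]
For an edge $e$, let $Y_e$ be the sum of $y(T)$ over the triangles $T\notin P$ on $e$ whose other two edges are in $H$. At most one triangle on $e$ is an entry, so
\[
\mathbb E[Y_e]=\frac{\partial\psi(e)}{2p(e)}+O(1/n)=1+O(1/n).
\]
The variable $Y_e$ depends on $O(n)$ random choices, each of which changes it by $O(1/n)$. By McDiarmid's inequality and a union bound, with probability $1-o(1)$ we have $Y_e=1\pm n^{-1/3}$ for every $e$. The triangles of $H$ then put total weight $1+o(1)$ on every edge of $H$.

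Given at most $h$ vertices outside a class $Z$, each vertex of $Z$ is a common neighbor of them in $H$ with probability at least $2^{-h}$. By the same concentration argument, with probability $1-o(1)$ every such set has at least $2^{-h-1}n$ common neighbors in $Z$. Finally, $H$ is balanced. So Theorem~\ref{thm:keevash}(a) applies.\qed

\subsection{The Upper Bound in Theorem~\ref{thm:sts}}\label{ss:stsupper}

Let $P$ be a partial Steiner triple system of order $n\equiv1,3\pmod6$, with leave $G\subseteq K_n$. Regard each of $R$, $C$ and $S$ as a copy of the point set. Let $g$ be $1$ on the edges of $K$ that join copies of two points adjacent in $G$, and $0$ elsewhere. Then $g$ is balanced, so Theorem~\ref{thm:frac} gives $\psi:\mc T\to[0,13]$ with $\partial\psi=1+g$.

For a triangle $T$ of $K_n$, let $\psi'(T)$ be $1$ plus the average of $\psi$ over the six copies of $T$ in $K$. Then $1\le\psi'\le14$, and for every edge $e$ of $K_n$,
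\[
\frac1n\sum_{T\supseteq e}\psi'(T)=2+\one_G(e)+O(1/n).
\]
Partition $P$ uniformly at random into three parts, and let $H$ be the leave of one of them. Then $H$ has even degrees, and $3$ divides $e(H)$. It contains an edge $e$ with probability $p(e):=(2+\one_G(e))/3$. Put $y(T):=\psi'(T)/\big(3n\prod_{f\in E(T)}p(f)\big)$.

Define $Y_e$ as in the preceding proof. Again $\mathbb E[Y_e]=1+O(1/n)$, and each of the $O(n)$ relevant triples affects at most two summands. The same is true of the counts of common neighbors. So McDiarmid's inequality shows that, with probability $1-o(1)$, all three leaves satisfy the hypotheses of Theorem~\ref{thm:keevash}(b).\qed

\section{The Extremal Case}

In this section we prove Theorem~\ref{thm:extremal}. Let $c$ be given by Theorem~\ref{thm:keevash} for $\omega=2^{-h-2}$, and choose constants with
\[
1/n\ll\delta\ll\theta\ll\gamma\ll c,\,2^{-h}.
\]
Implicit constants in $O(\cdot)$ depend only on $h$. Let $P$ be $\delta$-extremal, and fix a bisection satisfying (E1)--(E3). We will use the following observation twice.

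\begin{proposition}\label{prop:sparse}
Let $\mc F$ be a family of at least $n^2/10$ edge-disjoint triangles of $K$, and let $0\le t\le\delta n^2$ be an integer. Then $\mc F$ has a subfamily of size $t$ whose union has maximum degree $O(\delta n)$.
\end{proposition}
\begin{proof}
Choose the triangles one at a time, avoiding every vertex that already lies in at least $100\delta n$ chosen triangles. There are at most $0.03n$ such vertices, and together they lie in at most $0.03n^2$ members of $\mc F$. So a new triangle is always available.
\end{proof}

\subsection{Counting Inner Triangles}

Let $I$ be the number of inner edges of $K$, and let $k$ be the number of inner entries of $P$. Thus $I=3k+U$, and $k\ge0.49n^2$ by (E1) and (E2). A triangle decomposition of $K$ has $n^2$ triangles, each with one or three inner edges. So it has exactly
\[
N:=(I-n^2)/2
\]
inner triangles. In particular, $N$ is an integer.

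Call an edge \emph{loose} if it is an inner edge not in an inner entry, or a cross edge in an entry. There are at most $3U$ loose edges. Let $\mc E$ be the set of \emph{exceptional} vertices, namely those incident with at least $\gamma n$ loose edges. Then
\begin{equation}\label{eq:exceptional}
|\mc E|\le\frac{6U}{\gamma n}\le\frac{6\delta n}{\gamma}.
\end{equation}

\begin{claim}\label{cl:budget}
$\lceil k/2\rceil+\gamma n|\mc E|/50\le N\le\lfloor k/2\rfloor+\delta n^2$.
\end{claim}
\begin{proofclaim}
For each class $X$, let $\rho_X:=|X^0|-|X^1|$, so that $|\rho_X|\le2\delta n$. Put $\Delta:=\rho_R\rho_C+\rho_C\rho_S+\rho_S\rho_R$. Then $2I=3n^2+\Delta$, and therefore
\[
2N-k=\frac{U+\Delta}{3}.
\]
The upper bound on $N$ follows from (E2) and $|\Delta|\le12\delta^2n^2$.

For the lower bound, let $D:=\max_X\rho_X-\min_X\rho_X\le4\delta n$. Either all $\rho_X$ have the same sign, or $|\rho_X|\le D$ for all $X$. In both cases $\Delta\ge-3D^2$. The three complete bipartite graphs between $R^0$, $C^0$ and $S^0$ each have the same number of edges in inner entries. The largest and the smallest of these graphs differ in size by at least $(n/3)(D/2)$. Hence $U\ge nD/6$, and $3D^2\le72\delta U\le U/4$.

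It follows that $2N-k\ge U/4$, and so $N-\lceil k/2\rceil\ge\lfloor U/8\rfloor$. This suffices if $\mc E$ is empty. Otherwise, \eqref{eq:exceptional} gives $\lfloor U/8\rfloor\ge\gamma n|\mc E|/48-1\ge\gamma n|\mc E|/50$.
\end{proofclaim}

\subsection{Choosing the Partition}

Assign each entry of $P$ to $P_1$ or $P_2$, and give each cross edge of $K$ a \emph{label} $0$ or $1$. Make all these choices independently and uniformly at random. With probability $1-o(1)$, the following statements hold, where $H_0$ is the leave of either $P_1$ or $P_2$.
\begin{itemize}
\item[(R1)] The numbers of inner entries in $P_1$ and $P_2$ differ by at most $n^{3/2}$. For each vertex $v$, each of $P_1$ and $P_2$ contains $\same(v)/2\pm n^{2/3}$ of the entries counted by $\same(v)$, and similarly for $\opp(v)$.
\item[(R2)] For each part $W$, any two vertices outside the class of $W$ have at least $n/10$ common neighbors in $W$ in the graph $H_0$.
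\item[(R3)] If $A$ and $B$ are subsets of different classes with $|A|,|B|\ge\theta n$, then $H_0$ has at least $|A||B|/3$ edges between them.
\item[(R4)] Let $W$ be a part, and let $J$ be a set of at most $h$ non-exceptional vertices outside the class of $W$. Prescribe a label for each vertex of $J$ on the side opposite to $W$. Then $2^{-|J|}n/2\pm O(\gamma n)$ vertices of $W$ are joined in $H_0$ to all of $J$, with each of the cross edges carrying its prescribed label.
\end{itemize}
Indeed, each count is a sum of independent indicator variables, so Hoeffding's inequality applies. In (R2), each vertex of $W$ is counted with probability at least $\frac14$. In (R3), each edge is present with probability at least $\frac12$, and the failure probability $e^{-\Omega(\theta^2n^2)}$ permits a union bound over all $A$ and $B$. In (R4), discard the $O(\gamma n)$ vertices of $W$ that send a loose edge to $J$ or form an entry with two vertices of $J$. For every other vertex of $W$, each of its $|J|$ edges to $J$ is independently as required with probability $\frac12$.

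Fix such an outcome. Using Proposition~\ref{prop:sparse}, move at most $n^{3/2}$ inner entries from one half to the other, so that the halves have $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ inner entries. This changes $O(\delta n)$ edges at each vertex of each leave.

We show that $P_1$ is now completable. The argument for $P_2$ is identical. Let $H_0$ be the leave of $P_1$ before the entries were moved, and let $H$ be its leave afterwards. We will delete triangles from $H$, and we keep the name $H$ for the current graph. It is always balanced.

\subsection{Covering the Exceptional Vertices}

We treat the vertices of $\mc E$ in turn, each time deleting edge-disjoint triangles through the vertex that cover all of its remaining edges. Treating one vertex deletes at most two edges at any other vertex. By~\eqref{eq:exceptional}, we therefore have the following property throughout.
\begin{itemize}
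\item[$(*)$] At every vertex that has not been treated, $H$ and $H_0$ differ in at most $\theta n/10$ edges.
\end{itemize}
By (R3) and $(*)$, the graph $H$ has an edge between any two sets of at least $\theta n$ untreated vertices that lie in different classes.

\begin{claim}\label{cl:cover}
The edges of $H$ at the next exceptional vertex $v$ can be covered by edge-disjoint triangles through $v$, of which at most $\gamma n/50$ are inner.
\end{claim}
\begin{proofclaim}
By symmetry, assume that $v\in R^0$. Let $A^j$ and $B^j$ be the neighborhoods of $v$ in $C^j$ and $S^j$. Put $A:=A^0\cup A^1$ and $B:=B^0\cup B^1$. These sets consist of untreated vertices, and $|A|=|B|$. We need a perfect matching between $A$ and $B$ that has few edges between $A^0$ and $B^0$.

An entry through $v$ covers an edge from $v$ to $C^0$ but none from $v$ to $S^1$ exactly when it is counted by $\same(v)$. The reverse happens exactly when it is counted by $\opp(v)$. By (R1), $(*)$, (E1) and (E3),
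\[
|A^0|-|B^1|\le|C^0|-|S^1|+\frac{\opp(v)-\same(v)}{2}+2n^{2/3}+\frac{\theta n}{10}\le\theta n.
\]
By (R2) and $(*)$, both $A^0$ and $B^0$ have size at least $n/20$. So we can greedily choose a matching of $\lceil4\theta n\rceil\le\gamma n/50$ edges between them. Remove its vertices from $A^0$ and $B^0$, and hence from $A$ and $B$. Now $|A^0|+3\theta n\le|B^1|$.

Let $L$ be the bipartite subgraph of $H$ between $A$ and $B$, with the edges between $A^0$ and $B^0$ removed. It suffices to show that $L$ has a perfect matching. By (R2) and $(*)$, each vertex of $A$ has at least $n/20$ neighbors in $B^1$, and each vertex of $B$ has at least $n/20$ neighbors in $A^1$.

Suppose that $L$ has no perfect matching. By Hall's theorem, there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|+|B'|>|B|$ and with no edge of $L$ between them. Both sets are nonempty, so the minimum degree of $L$ forces $|A'|,|B'|>n/20$. There is no edge of $H$ between $A'\cap A^1$ and $B'$, so $|A'\cap A^1|<\theta n$. In the same way, $|B'\cap B^1|<\theta n$. Therefore
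\[
|A'|+|B'|<|A^0|+|B^0|+2\theta n\le|B|,
\]
a contradiction.
\end{proofclaim}

Once all of $\mc E$ has been treated, count the inner triangles among the entries of $P_1$ and the deleted triangles. By Claims~\ref{cl:budget} and~\ref{cl:cover}, this count lies between $N-\delta n^2$ and $N$. At least $\lfloor k/2\rfloor-3n|\mc E|\ge n^2/10$ inner entries of $P_2$ are still triangles of $H$. Use Proposition~\ref{prop:sparse} to delete enough of them to bring the count to exactly $N$. Property $(*)$ still holds.

Consider the number of inner edges minus half the number of cross edges. For $K$, this equals $I-\frac12(3n^2-I)=3N$. Deleting an inner triangle lowers it by $3$, and deleting a cross triangle leaves it unchanged. Hence
\begin{equation}\label{eq:cross}
\text{$H$ has exactly twice as many cross edges as inner edges.}
\end{equation}
The exceptional vertices are now isolated, and we remove them from their parts. By $(*)$, property (R4) holds for $H$ in place of $H_0$.

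\subsection{Decomposing the Remainder}

Write $e(\cdot,\cdot)$ and $\deg(\cdot,\cdot)$ for numbers of edges in $H$. Below, $X,Y,Z$ denote the three classes in any order, and $j\in\{0,1\}$.

\begin{claim}\label{cl:counts}
$e(X^j,Z^{1-j})=e(X^j,Y^j)+e(Z^{1-j},Y^{1-j})$.
\end{claim}
\begin{proofclaim}
Let $\lambda(X^j,Z^{1-j})$ be the left side minus the right side. It depends only on the unordered pair of parts. Since $H$ is balanced at the vertices of $X^j$, we have
\[
e(X^j,Z^{1-j})-e(X^j,Y^j)=e(X^j,Y^{1-j})-e(X^j,Z^j).
\]
Hence $\lambda(X^j,Z^{1-j})=\lambda(X^j,Y^{1-j})$. The six pairs of parts joined by cross edges form a $6$-cycle, so all six values of $\lambda$ are equal. Their sum is the number of cross edges minus twice the number of inner edges, which is $0$ by~\eqref{eq:cross}.
\end{proofclaim}

\begin{claim}\label{cl:labels}
By changing the labels of $O(\sqrt\gamma\,n)$ edges at each vertex, we can ensure the following. For all $X,Y,Z$ and $j$, every $x\in X^j$ sends exactly $\deg(x,Y^j)$ edges of label $j$ to $Z^{1-j}$.
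\end{claim}
\begin{proofclaim}
We deal with each of the six pairs $(X^0,Z^1)$ separately. Orient each edge of $H$ between these two parts away from its end on side $j$, where $j$ is its label. We want the out-degree of each vertex to equal its \emph{target}, which is its number of inner edges to $Y$. By Claim~\ref{cl:counts}, the targets sum to the number of edges in the pair. By (R4), all out-degrees and all targets are $n/4\pm O(\gamma n)$.

While some vertex $u$ is above its target, choose a vertex $w$ below its target, and reverse a directed path from $u$ to $w$ of length $2$ or $3$. This moves one unit of out-degree from $u$ to $w$ and changes no other out-degree. The process ends after $O(\gamma n^2)$ steps.

We use only edges that have not yet been reversed. We also avoid, as internal vertices, those that have already been internal vertices at least $\sqrt\gamma\,n$ times. Only $O(\sqrt\gamma\,n)$ vertices are ever avoided, and every vertex meets $O(\sqrt\gamma\,n)$ reversed edges.

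It remains to see that a suitable path always exists. If $u$ and $w$ lie in the same part, then (R4) provides $n/8\pm O(\gamma n)$ paths of length $2$ in the original orientation, and only $O(\sqrt\gamma\,n)$ of them are unavailable. If they lie in different parts, first take an available edge from $u$ to a vertex $u'\ne w$. Then choose a path of length $2$ from $u'$ to $w$ that avoids $u$, in the same way.
\end{proofclaim}

For each class $Z$ and each side $j$, let $H_{Z,j}$ be the tripartite graph with parts $X^j$, $Y^j$ and $Z^{1-j}$ that consists of
\begin{itemize}
\item all edges of $H$ between $X^j$ and $Y^j$, and
\item all edges of $H$ of label $j$ between $X^j\cup Y^j$ and $Z^{1-j}$.
\end{itemize}
These six graphs partition $E(H)$. We check that Theorem~\ref{thm:keevash}(a) applies to each of them.

By Claim~\ref{cl:labels}, every vertex of $X^j\cup Y^j$ has equally many neighbors in the two other parts of $H_{Z,j}$. By the same claim, a vertex $z\in Z^{1-j}$ has
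\[
\deg(z,X^j)-\deg(z,Y^{1-j})\qquad\text{and}\qquad\deg(z,Y^j)-\deg(z,X^{1-j})
\]
neighbors in $X^j$ and in $Y^j$, respectively. These numbers are equal because $H$ is balanced at $z$.

Each part has size at least $n/3$. By (R4) and Claim~\ref{cl:labels}, any $t\le h$ vertices from two of the parts of $H_{Z,j}$ have $2^{-t}n/2\pm O(\sqrt\gamma\,n)\ge2^{-h-2}n$ common neighbors in the third. In particular, every edge lies in $n/8\pm O(\sqrt\gamma\,n)$ triangles. Giving each triangle weight $8/n$ therefore puts total weight $1\pm c$ on every edge.

So each $H_{Z,j}$ has a triangle decomposition. Together with the triangles deleted earlier, these decompose the leave of $P_1$. Thus $P_1$ is completable, and so is $P_2$. This proves Theorem~\ref{thm:extremal}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
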